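\documentclass[reqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\intR}{\int_{\R^2}}
\newcommand{\intRN}{\int_{\R^{2N}}}
\newcommand{\muN}{\mu_N}
\newcommand{\muNone}{\mu_N^{(1)}}
\newcommand{\MFf}{\mathcal{E}^{\rm MF}}
\newcommand{\rhoMF}{\varrho^{\rm MF}}
\newcommand{\rhoel}{\varrho^{\rm el}}
\newcommand{\rhoth}{\varrho^{\rm th}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Quantum Hall trial states and free fermions:\\ a short proof of the plasma analogy}
\author{Claude}
\date{Autonomous unpublished manuscript}
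\maketitle

\begin{abstract}
The Laughlin function, with or without a vortex of degree $m$ at the origin, is the basic trial state for strongly correlated bosons in a rotating trap. Rougerie, Serfaty and Yngvason proved that its one-particle density is close to the minimizer of a mean-field free energy functional, with explicit errors. We give a short, self-contained proof of their theorem, with smaller errors that hold for all $m$. The main observation is that the $N$-particle density is proportional to the square of a free-fermion density $P$, and that Hadamard's inequality then bounds it pointwise by $C^N P$. This replaces the smearing of point charges and the splitting of the Coulomb energy.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Under fast rotation, a trapped Bose gas is confined to the lowest Landau level, where it can cancel its contact interaction by forming the correlations of the Laughlin state \cite{Lau}. If the effective trap has a bump at its center, the gas may also gain from opening a hole there. This led Rougerie, Serfaty and Yngvason \cite{RSY1,RSY2} to the trial states
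\[
\Psi^{\rm qh}_m = c_m \prod_{j=1}^N z_j^m \prod_{i<j}(z_i-z_j)^2\, e^{-\sum_{j}|z_j|^2/2},
\qquad z_j\in\mathbb{C}\simeq\R^2 ,
\]
in which the degree $m\geq 0$ of the vortex may depend on $N$ in any way. Their energy in the trap is determined by their one-particle density. Measuring lengths in units of $\sqrt N$, one has to find the first marginal $\muNone$ of the probability density
\begin{equation}\label{eq:muN}
\muN(z_1,\dots,z_N) = \frac{1}{\mathcal{Z}_N}\prod_{j=1}^N |z_j|^{2m}e^{-N|z_j|^2}\prod_{i<j}|z_i-z_j|^4 .
\end{equation}

Laughlin's plasma analogy reads \eqref{eq:muN} as the Gibbs state of a 2D Coulomb gas. It predicts that $\muNone$ is close to the probability density $\rhoMF$ that minimizes
\begin{equation}\label{eq:MFf}
\MFf[\rho] = \intR W_m\,\rho + 2D(\rho,\rho) + \frac1N\intR \rho\log\rho ,
\end{equation}
where
\[
W_m(z)=|z|^2-\frac{2m}{N}\log|z|,\qquad D(\rho,\rho)=-\iint \rho(x)\log|x-y|\,\rho(y)\,dx\,dy .
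\]
The main theorem of \cite{RSY2}, Theorem~1.1 there, confirms this: for large $N$ and smooth $V$,
\begin{equation}\label{eq:RSY}
\left|\intR V\big(\muNone-\rhoMF\big)\right| \leq
\begin{cases}
CN^{-1/2}\big(\log N\,\|\nabla V\|_{L^2}+\|\nabla V\|_{L^\infty}\big) & \text{if } m\lesssim N^2,\\[2pt]
CN^{1/2}m^{-1/4}\,\|V\|_{L^\infty} & \text{if } m\gg N^2 .
\end{cases}
\end{equation}
The two cases are called the electrostatic and the thermal regime. Each comes with an explicit approximation of $\rhoMF$, respectively
\[
\rhoel=\frac{1}{2\pi}\one_{\A},\quad \A=\Big\{\frac mN\leq |z|^2\leq \frac mN+2\Big\},
\qquad\text{and}\qquad
\rhoth(z)=\frac{N^{m+1}}{\pi\, m!}|z|^{2m}e^{-N|z|^2}.
\]

We shall prove the following stronger statement by elementary means. Throughout, $C$ denotes positive universal constants.

\begin{teo}[\textbf{Density of the quantum Hall trial states}]\label{teo:main}\mbox{}\\
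The following hold for all $N\geq 2$ and all $m\geq 0$.
\begin{enumerate}
\item (Lipschitz potentials). For $\varrho=\rhoMF$ or $\varrho=\rhoel$,
\begin{equation}\label{eq:main el}
\left|\intR V\big(\muNone-\varrho\big)\right|\leq \frac{C}{\sqrt N}\,\|\nabla V\|_{L^\infty}.
\end{equation}
\item (Bounded potentials). For $\varrho=\rhoMF$ or $\varrho=\rhoth$,
\begin{equation}\label{eq:main th}
\left|\intR V\big(\muNone-\varrho\big)\right|\leq \frac{CN}{\sqrt{m+1}}\,\|V\|_{L^\infty}.
\end{equation}
\item (Decay). For all $z\in\R^2$,
\begin{equation}\label{eq:main decay}
\muNone(z)\leq \frac{CN}{\sqrt{m+1}}\,e^{-N\dist(z,\A)^2}.
\end{equation}
\end{enumerate}
\end{teo}

Item 1 is the first case of \eqref{eq:RSY}, with the logarithmic term removed. Item 2 implies the second case, because $Nm^{-1/2}\leq N^{1/2}m^{-1/4}$ for $m\geq N^2$. The theorem also contains the version with explicit profiles and decay estimates, \cite[Theorem 3.1]{RSY2}; see Remark~\ref{rem:scope}.

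\medskip

In \cite{RSY2} the electrostatic case is proved by smearing the point charges over small discs, applying Onsager's lemma, and matching upper and lower bounds on the $N$-body free energy. The thermal case requires a second pair of free energy bounds. Regularization of the charges is also the basis of the theory of general Coulomb gases \cite{SS,RS,Ser} and of its simplest versions known to us, due to Chafa\"{\i}, Hardy and Ma\"{\i}da \cite{CHM} and Garc\'{\i}a-Zelada \cite{GZ}. These give the rate $(\log N/N)^{1/2}$. Padilla-Garza \cite{PG} reaches $N^{-1/2}$ in the bounded Lipschitz norm, so that the absence of a logarithm is not new in itself. The results of \cite{CHM,GZ,PG} are stated for a fixed confining potential, whereas $W_m$ depends on $m/N$, which is unbounded here.

Our proof does not use the $N$-body Coulomb energy. It consists of three observations.
\begin{itemize}
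\item We have $\muN=P^2/\int P^2$, where $P$ is the density of a Slater determinant. Since $\sup P$ and $\int P^2$ agree up to a factor $C^N$, it follows that $\muN\leq C^NP$. Under $P$ the radii behave as independent variables, and Jensen's inequality shows that $\muNone$ is close to $\rhoel$.
\item The density $\rhoMF$ solves a first order equation in the radial variable. One integration by parts shows that it too is close to $\rhoel$.
\item Both $\muNone$ and $\rhoMF$ are equal to $\rhoth$ times a nondecreasing function of $|z|$ that grows no faster than $|z|^{4N}$. For $m\gg N^2$ this alone forces them to be close to $\rhoth$ in $L^1$.
\end{itemize}

The closest precedent for the first point is the work of Di Francesco, Gaudin, Itzykson and Lesage \cite[Section 3.3]{DGIL}, who used the inequalities of Hadamard and H\"older to determine the free energy of the plasma on the sphere up to $O(N)$. We use the same pair of inequalities to compare the measures themselves. Berman \cite{Ber} also derives deviation bounds from the determinantal case, for powers of $P$ not larger than one, which excludes \eqref{eq:muN}. The independence of the radii is Kostlan's observation \cite{Kos}. The expansion of the Laughlin function in orbitals (see e.g.\ \cite{DGIL}) and the comparison of densities with a monotone ratio are standard devices. We prove each of these facts where it is needed.

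Section~\ref{sec:radial} describes the radial profiles of $\muNone$ and $\rhoMF$ and carries out the second point. The first and third points occupy Section~\ref{sec:limit}, where the proof of Theorem~\ref{teo:main} is completed.

\section{Radial profiles of the densities}\label{sec:radial}

By the \emph{profile} of a radial probability density $\varrho$ on $\R^2$ we mean the probability density $q$ of the variable $t=N|z|^2$, so that
\[
\varrho(z)=\frac N\pi\, q\big(N|z|^2\big).
\]
The profile of $\rhoel$ is uniform on $[m,m+2N]$. That of $\rhoth$ is $\gamma_m$, where
\[
\gamma_a(t)=\frac{t^ae^{-t}}{\Gamma(a+1)},\qquad t>0,\quad a\geq0,
\]
is the Gamma density with mean and variance $a+1$.

\subsection{Lowest Landau level orbitals}

\begin{lem}[\textbf{Gamma densities}]\label{lem:gamma}\mbox{}\\
For real $a\geq0$, $t>0$ and integer $n\geq1$,
\begin{gather}
\gamma_a(t)\leq \frac{C}{\sqrt{a+1}}\,e^{-(\sqrt t-\sqrt a)^2},
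\qquad\quad
\int_0^\infty e^{|\sqrt s-\sqrt a|}\gamma_a(s)\,ds\leq C,\label{eq:gamma 1}\\
\int_0^t(\gamma_a-\gamma_{a+n})=\sum_{k=1}^n\gamma_{a+k}(t)\leq \min\Big(1,\frac{Cn}{\sqrt{a+1}}\Big).\label{eq:gamma 2}
\end{gather}
\end{lem}

\begin{proof}
For $a>0$, the inequality $\log x\leq 2(\sqrt x-1)$ gives
\[
\log\frac{\gamma_a(t)}{\gamma_a(a)}=a\log\frac ta-t+a\leq-(\sqrt t-\sqrt a)^2,
\]
and $\gamma_a(a)\leq C(a+1)^{-1/2}$ by Stirling's formula. This proves the first bound, which is obvious for $a=0$. The second follows on substituting $x=\sqrt s-\sqrt a$, since $ds\leq 2\sqrt{a+1}\,(1+|x|)\,dx$. The identity in \eqref{eq:gamma 2} is obtained by summing and integrating $\gamma_{a+k}'=\gamma_{a+k-1}-\gamma_{a+k}$. Its left side is at most $1$, and each term of the sum is at most $C(a+1)^{-1/2}$.
\end{proof}

\begin{lem}[\textbf{Profile of the trial states}]\label{lem:orbitals}\mbox{}\\
The density $\muNone$ is radial, and its profile is a convex combination of $\gamma_m,\gamma_{m+1},\dots,\gamma_{m+2N-2}$.
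\end{lem}

\begin{proof}
Write $\prod_{i<j}(z_i-z_j)^2=\sum_{\ell=0}^{2N-2}z_1^\ell\, Q_\ell(z_2,\dots,z_N)$. The polynomials $Q_\ell$ are homogeneous of distinct degrees, hence orthogonal for any rotation invariant weight. Integrating \eqref{eq:muN} over $z_2,\dots,z_N$ thus gives
\[
\muNone(z)=|z|^{2m}e^{-N|z|^2}\sum_{\ell=0}^{2N-2} b_\ell|z|^{2\ell},\qquad b_\ell\geq0 .\qedhere
\]
\end{proof}

\subsection{The mean-field functional}

The existence and uniqueness of $\rhoMF$, implicit in the statement of the theorem, are classical (see e.g.\ \cite{AS}). We recall the reasons. With $g=\pi^{-1}e^{-|z|^2}$ and $w=W_m+N^{-1}\log g$,
\[
\MFf[\rho]=\iint\Big(\frac{w(x)+w(y)}{2}-2\log|x-y|\Big)\rho(x)\rho(y)\,dx\,dy+\frac1N\intR\rho\log\frac\rho g .
\]
The kernel is lower semicontinuous, bounded below and tends to $+\infty$ at infinity. The relative entropy is nonnegative and weakly lower semicontinuous. Hence a minimizer exists. Moreover $D(\nu,\nu)\geq0$ when $\nu$ is the difference of two probability densities of finite free energy, because $-\log|x|=\int_0^\infty(e^{-s|x|^2}-e^{-s})\frac{ds}{2s}$ and Gaussians are positive definite. So $\MFf$ is strictly convex, and its minimizer is unique and therefore radial.

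\begin{pro}[\textbf{The mean-field density}]\label{pro:MF}\mbox{}
\begin{enumerate}
\item (Variational equation). The profile of $\rhoMF$ is $q=u\gamma_m$, where $u$ is a positive $C^1$ function on $(0,\infty)$ satisfying
\begin{equation}\label{eq:ODE}
\frac{t\,u'(t)}{u(t)}=2N\int_0^t q .
\end{equation}
\item (Comparison with the flat profile). For every Lipschitz function $V$,
\begin{equation}\label{eq:MF el}
\left|\intR V\big(\rhoMF-\rhoel\big)\right|\leq N^{-1/2}\|\nabla V\|_{L^\infty}.
\end{equation}
\end{enumerate}
\end{pro}

\begin{proof}
\emph{Step 1. (Variational equation).} Write $\rho=\rhoMF$ and $h=-\log|\cdot|*\rho$. By Newton's theorem,
\begin{equation}\label{eq:Newton}
h(r)=-\intR\log\max(r,|y|)\,\rho(y)\,dy,\qquad -rh'(r)=\int_{|y|<r}\rho\ \in[0,1].
\end{equation}
Thus $e^{-4Nh}$ is nondecreasing in $r$ and grows at most polynomially. We may then normalize $\sigma=c\,e^{-N(W_m+4h)}$ to be a probability density. It is bounded, has Gaussian decay, and so has finite free energy. Expanding $D$ and using the convexity of the entropy, we get for $0<\ep<1$
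\[
0\leq\MFf[(1-\ep)\rho+\ep\sigma]-\MFf[\rho]\leq-\frac\ep N\intR\rho\log\frac\rho\sigma+2\ep^2D(\sigma-\rho,\sigma-\rho).
\]
Dividing by $\ep$ and letting $\ep\to0$ shows that the relative entropy of $\rho$ with respect to $\sigma$ vanishes, so that $\rho=\sigma$. Therefore $q=u\gamma_m$ with $u$ proportional to $e^{-4Nh}$, and \eqref{eq:ODE} is \eqref{eq:Newton} in the variable $t=Nr^2$.

\medskip

\emph{Step 2. (Comparison).} The increasing map $\tau(t)=m+2N\int_0^tq$ sends $q$ to the uniform law on $[m,m+2N]$. Moving each point $z$ along its ray, from radius $\sqrt{t/N}$ to radius $\sqrt{\tau(t)/N}$, therefore transports $\rhoMF$ to $\rhoel$. By the Cauchy--Schwarz inequality it suffices to show that
\[
\int_0^\infty(\sqrt\tau-\sqrt t)^2q\leq1 .
\]
Now \eqref{eq:ODE} says that $tq'=(\tau-t)q$. Hence, for $R>m+2N$,
\[
\int_\ep^R(\sqrt\tau-\sqrt t)^2q\leq\int_\ep^R\frac{(\tau-t)^2}{t}\,q=\int_\ep^R(\tau-t)q'
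=\Big[(\tau-t)q\Big]_\ep^R+\int_\ep^R(1-\tau')q\leq \ep q(\ep)+1 .
\]
Since $q$ is bounded, we conclude by letting $\ep\to0$ and $R\to\infty$.
\end{proof}

\section{The mean-field limit}\label{sec:limit}

\subsection{Free fermions and the electrostatic regime}

Set $a=m/2$ and $s(z)=N|z|^2/2$, so that the area element of a thin annulus is $\frac{2\pi}{N}ds$. For $k=0,\dots,N-1$, let $\phi_k$ be the $L^2$-normalized multiple of $z^k|z|^{m/2}e^{-N|z|^2/4}$. Then
\[
|\phi_k(z)|^2=\frac{N}{2\pi}\,\gamma_{a+k}(s(z)).
\]
Consider the free-fermion density
\[
P(z_1,\dots,z_N)=\frac1{N!}\big|\det\big(\phi_k(z_j)\big)\big|^2 .
\]
By Vandermonde's formula $P$ is proportional to $\prod_j|z_j|^me^{-N|z_j|^2/2}\prod_{i<j}|z_i-z_j|^2$, whence
\begin{equation}\label{eq:square}
\muN=\frac{P^2}{\intRN P^2}.
\end{equation}
If we expand the determinant and integrate over the angles of $z_1,\dots,z_N$, all cross terms between different permutations vanish. This gives Kostlan's identity: for measurable $G\geq0$,
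\begin{equation}\label{eq:Kostlan}
\intRN P\,\prod_{j=1}^NG(s(z_j))=\prod_{k=0}^{N-1}\int_0^\infty G\,\gamma_{a+k}.
\end{equation}

\begin{pro}[\textbf{Domination by free fermions}]\label{pro:domination}\mbox{}\\
For all $N\geq2$ and $m\geq0$ we have $\muN\leq C^NP$ on $\R^{2N}$.
\end{pro}

\begin{proof}
By \eqref{eq:square} it is enough to show that, with $S=1+\sqrt a/N$,
\begin{equation}\label{eq:two bounds}
\sup P\leq (C/S)^N\qquad\text{and}\qquad\intRN P^2\geq (CS)^{-N}.
\end{equation}
Lemma~\ref{lem:gamma} gives $\sum_{k=0}^{N-1}\gamma_{a+k}\leq C\min(1,N/\sqrt{a+1})\leq C/S$. Hadamard's inequality and $N^N\leq e^NN!$ then yield the first bound:
\[
P\leq\frac1{N!}\prod_{j=1}^N\sum_{k=0}^{N-1}|\phi_k(z_j)|^2\leq\frac1{N!}\Big(\frac{CN}{S}\Big)^N\leq\Big(\frac{Ce}{S}\Big)^N .
\]
For the second, let
\[
I=\big[a-2\sqrt{a+N},\ a+N+2\sqrt{a+N}\,\big],\qquad \Omega=\{z:\ s(z)\in I\}.
\]
The area of $\Omega$ is at most $\frac{2\pi}N|I|\leq10\pi S$. By Chebyshev's inequality each of $\gamma_a,\dots,\gamma_{a+N-1}$ gives mass at least $3/4$ to $I$. Using \eqref{eq:Kostlan} with $G=\one_I$ and the Cauchy--Schwarz inequality,
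\[
\Big(\frac34\Big)^{2N}\leq\Big(\int_{\Omega^N}P\Big)^2\leq(10\pi S)^N\intRN P^2 .\qedhere
\]
\end{proof}

A factor $C^N$ costs only $O(1)$ per particle in Jensen's inequality. This is the accuracy we need.

\begin{proof}[Proof of \eqref{eq:main el}]
In view of \eqref{eq:MF el} we may take $\varrho=\rhoel$. Since $\muNone$ and $\rhoel$ are radial, we may replace $V$ by its angular average, which does not increase $\|\nabla V\|_{L^\infty}$. By homogeneity we may also assume $\|\nabla V\|_{L^\infty}\leq\sqrt{N/2}$. Then
\[
V(z)=f(s(z))\qquad\text{with}\qquad|f(s)-f(s')|\leq|\sqrt s-\sqrt{s'}| .
\]
Applying in turn Jensen's inequality, Proposition~\ref{pro:domination} with \eqref{eq:Kostlan}, and the second bound in \eqref{eq:gamma 1}, we find
\[
\exp\Big(N\intR V\muNone\Big)\leq\intRN e^{\sum_jV(z_j)}\muN
\leq C^N\prod_{k=0}^{N-1}\int_0^\infty e^f\gamma_{a+k}
\leq C^N\prod_{k=0}^{N-1}Ce^{f(a+k)} .
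\]
As $f$ varies by at most $1$ on each interval $[a+k,a+k+1]$, it follows that
\[
\intR V\muNone\leq C+\frac1N\int_a^{a+N}f=C+\intR V\rhoel .
\]
The same holds for $-V$, which proves \eqref{eq:main el}.
\end{proof}

\subsection{Monotonicity and the thermal regime}

\begin{lem}[\textbf{Profiles of limited growth}]\label{lem:thermal}\mbox{}\\
Let $q=u\gamma_m$ be a probability density on $(0,\infty)$, with $u$ positive, $C^1$, and such that $0\leq tu'\leq2Nu$. Then
\[
\|q-\gamma_m\|_{L^1}\leq\frac{CN}{\sqrt{m+1}} .
\]
\end{lem}

\begin{proof}
If $q_1,q_2$ are positive probability densities and $q_2/q_1$ is nondecreasing, then $q_1-q_2$ is first nonnegative and then nonpositive. Hence $t\mapsto\int_0^t(q_1-q_2)$ is nonnegative, with supremum $\frac12\|q_1-q_2\|_{L^1}$. Since $u$ and $t^{2N}/u$ are nondecreasing, this applies to the pairs $(\gamma_m,q)$ and $(q,\gamma_{m+2N})$. Thus, by \eqref{eq:gamma 2},
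\[
\frac12\|q-\gamma_m\|_{L^1}=\sup_t\int_0^t(\gamma_m-q)\leq\sup_t\int_0^t(\gamma_m-\gamma_{m+2N})\leq\frac{CN}{\sqrt{m+1}} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:main th}]
Lemma~\ref{lem:thermal} applies to the profile of $\rhoMF$, by \eqref{eq:ODE}. It also applies to that of $\muNone$, since by Lemma~\ref{lem:orbitals} $u$ is then a polynomial of degree at most $2N-2$ with nonnegative coefficients. Passing to profiles preserves $L^1$ distances, so
\[
\|\muNone-\rhoth\|_{L^1}+\|\rhoMF-\rhoth\|_{L^1}\leq\frac{CN}{\sqrt{m+1}},
\]
and \eqref{eq:main th} follows for both choices of $\varrho$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main decay}]
For $m\leq\ell\leq m+2N-2$, the circle of radius $\sqrt{\ell/N}$ lies in $\A$. The first bound in \eqref{eq:gamma 1} then gives $\gamma_\ell(N|z|^2)\leq C(m+1)^{-1/2}e^{-N\dist(z,\A)^2}$, and we conclude by Lemma~\ref{lem:orbitals}. The proof of Theorem~\ref{teo:main} is complete.
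\end{proof}

\begin{rem}\label{rem:scope}\mbox{}
\begin{enumerate}
\item \emph{Decay estimates}. For $m\geq1$ the annulus $\A$ has width at most $\sqrt{N/m}$. With $d=\big||z|-\sqrt{m/N}\big|$, \eqref{eq:main decay} therefore gives
\[
\muNone(z)\leq CNm^{-1/2}e^{-Nd^2/4}\qquad\text{when } d\geq2\sqrt{N/m}.
\]
The prefactor is always at most $CN$, and is at most $1$ for $m\gg N^2$. This implies both decay estimates of \cite[Theorem 3.1]{RSY2}. The other two assertions of that theorem follow from \eqref{eq:main el} with $\varrho=\rhoel$ and \eqref{eq:main th} with $\varrho=\rhoth$.
\item \emph{Scope of the method}. The test function $V$ need not be radial, but we have used the rotational symmetry of \eqref{eq:muN} and the explicit form of its weight. For general confining potentials, other temperatures or higher marginals, we refer to the electrostatic methods of \cite{RSY2,RS,CHM}.
\end{enumerate}
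\end{rem}

\end{document}
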